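\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ind}{ind}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Rational splitting fields for Brauer classes with six poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

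\begin{abstract}
Serre asked whether a Brauer class over $k(t)$ which vanishes at a rational point can be killed by a change of variable $t=f(u)$. We answer this positively for classes of order $2$ with at most six poles, of arbitrary index, over every infinite field of characteristic different from $2$, provided the poles are separable. The function $f$ is explicit and has degree at most $32$. More generally, we treat classes in $H^{m+1}(k(t),\Z/2\Z)$ with at most $2^{m+1}+2$ poles whose residues are symbols.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field of characteristic different from $2$, and let $\alpha$ be an element of $\Br_2(k(t))$, the $2$-torsion subgroup of the Brauer group of the function field of $\PP^1_k$. At each closed point $x$ of $\PP^1_k$, the class $\alpha$ has a residue in $k(x)^\times/k(x)^{\times2}$. The finitely many points with nontrivial residue are the \textbf{poles} of $\alpha$. We count poles with their degrees, and denote their number by $d(\alpha)$. At a rational point $t_0$ which is not a pole, $\alpha$ has a value $\alpha(t_0)\in\Br_2(k)$. We say that $\alpha$ \textbf{vanishes at $t_0$} if $t_0$ is not a pole and $\alpha(t_0)=0$.

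A nonconstant function $f\in k(u)$ defines an embedding $k(t)\to k(u)$, and hence a class $f^*\alpha\in\Br_2(k(u))$. If $f^*\alpha=0$, we say that $f$ \textbf{kills} $\alpha$, or that $k(u)$ is a \textbf{rational splitting field} of $\alpha$. When $k$ is infinite, this forces $\alpha$ to vanish at some rational point. Serre \cite[Chapter II, Appendix]{SerreGC} asked about the converse.

\medskip
\noindent\textbf{The problem of killing by base change.} \emph{Suppose that $\alpha$ vanishes at a point of $\PP^1(k)$. Is there a nonconstant $f\in k(u)$ with $f^*\alpha=0$?}
\medskip

When $\alpha$ is the class of a quaternion algebra, this is the question, going back to Iskovskikh \cite{Isk}, of whether a conic bundle over $\PP^1_k$ with a rational point on a smooth fiber is unirational.

\subsection{Existing literature}
One group of results restricts the field. The answer is positive over $\mathbb{R}$ \cite{Isk} and over henselian fields \cite{Yan}. For conic bundles over finite and quasi-finite fields, and for further references, see \cite{Bou}.

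A second group restricts the poles. Mestre treated classes with four poles \cite{Mestre4} and with five poles \cite{Mestre5}, as well as classes with eight poles and constant residue \cite{Mestre8}. Koll\'ar and Mella \cite[Corollary 8]{KM} proved that a conic bundle with at most seven singular fibers and a rational point is unirational. This settles the problem for \emph{quaternion} classes with $d(\alpha)\le7$. Over a finite field, every element of $\Br_2(k(t))$ is a quaternion class. Over a general field, however, a class with six poles can have index $32$ (Example \ref{ex:index}). To our knowledge, the problem was open for classes with six poles.

A weaker question is whether a class which vanishes at one rational point vanishes at infinitely many. The set of such points was studied by Serre in \cite{SerreSp}. For $k=\Q$ it is infinite, if nonempty, when all the poles are rational, by work of Browning, Matthiesen and Skorobogatov \cite{BMS}. Their method does not produce rational splitting fields.

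\subsection{Our contribution}
We solve the problem for classes with at most six poles, with no condition on the index or on the residues. We call a closed point $x$ \textbf{separable} if $k(x)/k$ is separable. The poles of $\alpha$ are automatically separable if $k$ is perfect or has characteristic greater than $d(\alpha)$.

\begin{theorem}\label{thm:main}
Let $k$ be an infinite field of characteristic different from $2$. Let $\alpha\in\Br_2(k(t))$ be a class with separable poles and $d(\alpha)\le6$, which vanishes at $t_0\in\PP^1(k)$. Then there is a nonconstant $f\in k(u)$ of degree at most $32$ such that $f(\infty)=t_0$ and $f^*\alpha=0$.
\end{theorem}

This is the case $m=1$ of a result in every cohomological degree. Poles and vanishing are defined in this setting in \S\ref{sec:residues}, and symbols in \S\ref{sec:pfister}.

\begin{theorem}\label{thm:higher}
Let $k$ be an infinite field of characteristic different from $2$, and let $m\ge1$. Let $\alpha\in H^{m+1}(k(t),\Z/2\Z)$ be a class with separable poles, all of whose residues are symbols. Suppose that
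\[
d(\alpha)\le 2^{m+1}+2,
\]
and that $\alpha$ vanishes at $t_0\in\PP^1(k)$. Then there is a nonconstant $f\in k(u)$ of degree at most $2^{2^{m+1}+1}$ such that $f(\infty)=t_0$ and $f^*\alpha=0$.
\end{theorem}

Theorem \ref{thm:main} has the following geometric and arithmetic consequences.

\begin{corollary}\label{cor:main}
Let $k$ and $\alpha$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item Let $X$ be an integral $k$-variety with a morphism to $\PP^1_k$ whose generic fiber is a Severi--Brauer variety of class $\alpha$. Then $X$ is unirational over $k$.
\item The class $\alpha$ vanishes at infinitely many points of $\PP^1(k)$.
\item If $k=\Q$, the number of points of height at most $B$ at which $\alpha$ vanishes is $\gg B^{1/16}$ as $B\to\infty$.
\end{enumerate}
\end{corollary}

We do not settle the problem for an arbitrary number of poles. In particular, our construction does not cover general Brauer classes with seven poles, or general conic bundles with eight singular fibers.

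\subsection{Methods in relation to the literature}
Suppose that $t_0=\infty$. The poles of a Brauer class define an \'etale algebra $A=k[\theta]$, and the residues define an element $a\in A^\times$. To kill the class, it is enough to find a one-parameter family of solutions of
\begin{equation}\label{eq:torsor}
z_1^2-az_2^2=N-D\theta,\qquad z_1,z_2\in A,\quad N,D\in k,
\end{equation}
in which $N/D$ is not constant. This equation is familiar from the descent theory of conic bundles, due to Colliot-Th\'el\`ene and Sansuc \cite{CTS}. For six poles it defines an intersection of four quadrics in $\PP^{11}$.

We solve \eqref{eq:torsor} by restricting it to a linear subspace on which the equations become triangular, so that each of them is linear in one new unknown. The simplest instance of this idea is the classical step of completing a square so as to leave a linear remainder, which also gives the explicit formulas in \cite{KM}. Geometrically, it is an iterated form of projection from a tangent space, a standard tool for intersections of two quadrics (see \cite{CTSSD}).

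The main point is to find such a subspace over $k$. The coefficients of a diagonal form over $A$ matter only up to squares, so we may replace them by general elements $e_i$ of their square classes. We then use the $e_i$ and their inverses as part of a $k$-basis of $A$. In this basis, each square in the form solves two of the equations.

\subsection{Organization of the paper}
Section \ref{sec:background} collects the facts on Galois cohomology that we need. In Section \ref{sec:basis} we construct the basis of $A$. In Section \ref{sec:param} we solve the resulting triangular system, for a diagonal form of any rank (Theorem \ref{thm:forms}). In Section \ref{sec:killing} we deduce the results stated above.

\section{Background}\label{sec:background}

All fields have characteristic different from $2$. For a field $F$ we write $H^i(F)=H^i(F,\Z/2\Z)$, so that $H^1(F)=F^\times/F^{\times2}$ and $H^2(F)=\Br_2(F)$. The class of $c\in F^\times$ in $H^1(F)$ is denoted by $(c)$. For a finite product of fields, cohomology is taken factor by factor.

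\subsection{Residues and values}\label{sec:residues}
References for this subsection are \cite[\S\S7--9]{GMS} and \cite[Chapter 6]{GS}. Every closed point $x\in\PP^1_k$ gives a residue map
\[
\partial_x\colon H^{m+1}(k(t))\longrightarrow H^m(k(x)).
\]
The poles of $\alpha\in H^{m+1}(k(t))$ are the finitely many points $x$ with $\partial_x\alpha\ne0$, and $d(\alpha)$ is the sum of their degrees. We use three standard facts.

\begin{enumerate}
\item[(R1)] Every element of $H^{m+1}(k((\pi)))$ can be written uniquely as $\beta+(\pi)\cup\gamma$, with $\beta\in H^{m+1}(k)$ and $\gamma\in H^m(k)$. Its residue is $\gamma$.
\item[(R2)] An element of $H^{m+1}(k(t))$ with no pole in $\A^1_k$ comes from $H^{m+1}(k)$.
\item[(R3)] Let $A$ be an \'etale $k$-algebra. For a field $F\supseteq k$, the corestriction $\Cor\colon H^i(A\otimes_kF)\to H^i(F)$ satisfies the projection formula and commutes with extension of $F$. For $F=k(t)$ we have $\partial_x\circ\Cor=\sum_y\Cor_{k(y)/k(x)}\circ\,\partial_y$, where $y$ runs over the points of $\PP^1_A$ above $x$.
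\end{enumerate}

Let $t_0\in\PP^1(k)$ be a point which is not a pole of $\alpha$. By (R1), the image of $\alpha$ in the cohomology of the completion of $k(t)$ at $t_0$ comes from a unique class $\alpha(t_0)\in H^{m+1}(k)$. As before, we say that $\alpha$ vanishes at $t_0$ if this class is zero.

\subsection{Symbols and Pfister forms}\label{sec:pfister}
A \textbf{symbol} in $H^m(F)$ is a class of the form $(b_1)\cup\dots\cup(b_m)$. Every element of $H^1(F)$ is a symbol. The \textbf{Pfister form}
\[
\langle\!\langle b_1,\dots,b_m\rangle\!\rangle=\langle1,-b_1\rangle\otimes\dots\otimes\langle1,-b_m\rangle
\]
is a diagonal quadratic form of rank $2^m$ with first coefficient $1$.

\begin{lemma}\label{lem:pfister}
If $c\in F^\times$ is a value of $\langle\!\langle b_1,\dots,b_m\rangle\!\rangle$ over $F$, then $(c)\cup(b_1)\cup\dots\cup(b_m)=0$.
\end{lemma}

\begin{proof}
The Pfister form $\langle\!\langle c,b_1,\dots,b_m\rangle\!\rangle$ is isotropic, hence hyperbolic, and so it is isometric to $\langle\!\langle1,\dots,1\rangle\!\rangle$. Isometric Pfister forms have the same symbol, by a theorem of Elman and Lam \cite{EL}.
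\end{proof}

For $m=1$, this is the fact that the quaternion algebra $(b,c)$ splits when $c$ is a norm from $F[\sqrt b\,]$.

\section{Bases adapted to a diagonal form}\label{sec:basis}

In this section $k$ is infinite, $n\ge2$ is an integer, and $s=2n+2$. Let $P\in k[T]$ be a separable polynomial of degree $s$, let $A=k[T]/(P)$, and let $\theta\in A$ be the image of $T$.

Let $U$ be the variety of tuples $e=(e_2,\dots,e_n)$ of units of $A$. It is an open subset of an affine space of dimension $s(n-1)$ over $k$. We fix an identification $A\otimes_k\overline k=\overline k^{\,s}$, under which $\theta=(\theta_1,\dots,\theta_s)$ with the $\theta_l$ pairwise distinct. Then $U_{\overline k}$ is a split torus, whose coordinates are the components $\varepsilon_{i,l}$ of the $e_i$, for $2\le i\le n$ and $1\le l\le s$.

\subsection{Monomial bases}
We consider monomials $T^jE^\nu=T^jE_2^{\nu_2}\cdots E_n^{\nu_n}$ with $j\ge0$ and $\nu\in\Z^{n-1}$. The \textbf{value} of such a monomial at $e\in U$ is $\theta^je_2^{\nu_2}\cdots e_n^{\nu_n}$.

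\begin{definition}
A set $\mathcal M$ of monomials is \textbf{saturated} if $T^jE^\nu\in\mathcal M$ and $j>0$ imply $T^{j-1}E^\nu\in\mathcal M$.
\end{definition}

\begin{lemma}\label{lem:monomials}
Let $\mathcal M$ be a saturated set of $s$ monomials. The values of its elements form a basis of $A$ for all $e$ in a dense open subset of $U$.
\end{lemma}

\begin{proof}
Write $\varepsilon_l^\nu=\prod_i\varepsilon_{i,l}^{\nu_i}$. We have to show that the determinant of the matrix $(\theta_l^j\varepsilon_l^\nu)$, with rows indexed by $l$ and columns by $\mathcal M$, is a nonzero Laurent polynomial in the $\varepsilon_{i,l}$.

Let $d_\nu$ be the number of monomials in $\mathcal M$ with exponent $\nu$. As $\mathcal M$ is saturated, these are the $T^jE^\nu$ with $0\le j<d_\nu$. Laplace expansion along these groups of columns writes the determinant as
\[
\sum_{(I_\nu)}\pm\prod_\nu\Bigl(\det\bigl(\theta_l^j\bigr)_{l\in I_\nu,\ 0\le j<d_\nu}\ \prod_{l\in I_\nu}\varepsilon_l^\nu\Bigr),
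\]
where the sum is over the decompositions of $\{1,\dots,s\}$ into disjoint sets $I_\nu$ of size $d_\nu$. Different decompositions give different monomials in the $\varepsilon_{i,l}$. Each coefficient is, up to sign, a product of Vandermonde determinants, so it is nonzero.
\end{proof}

\begin{notation}\label{not:basis}
For $e\in U$, we put
\[
(v_1,\dots,v_{2n})=\bigl(e_2,\dots,e_n,\ e_n^{-1},\dots,e_2^{-1},\ \theta^2,\ \theta e_2\bigr).
\]
Thus $e_i=v_{i-1}$ and $e_i^{-1}=v_{2n-i}$ for $2\le i\le n$. We denote by $L_j$ the span of $1,\theta,v_1,\dots,v_j$. By Lemma \ref{lem:monomials}, the elements $1,\theta,v_1,\dots,v_{2n}$ form a basis of $A$ for $e$ in a dense open subset $U_0\subseteq U$. For such $e$, we write $[w]_j$ for the coordinate of an element $w$ along $v_j$, and we set
\[
\rho_j=[e_2^2]_j .
\]
\end{notation}

\subsection{Two open conditions}

\begin{lemma}\label{lem:rho}
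For all $e$ in a dense open subset of $U_0$, we have
\begin{equation}\label{eq:rho}
\rho_{2n}\ne0\qquad\text{and}\qquad\rho_{2n}^2+4\rho_{2n-1}\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
The $s$ coordinates of $e_2^2$ in the basis $1,\theta,v_1,\dots,v_{2n}$ are regular functions on $U_0$. It suffices to show that they are algebraically independent over $\overline k$. Let $K$ be the subfield of $\overline k(U)$ generated over $\overline k$ by these $s$ functions and by the $\varepsilon_{i,l}$ with $i\ge3$.

Write $e_2^2$ in the basis, multiply the resulting identity by $e_2$, and take the $l$-th component. This gives a monic cubic equation for $\varepsilon_{2,l}$ with coefficients in $K$. Hence $\overline k(U)$ is algebraic over $K$, and $K$ has transcendence degree $s(n-1)$. We gave $s+s(n-2)=s(n-1)$ generators of $K$, so they are algebraically independent.
\end{proof}

\begin{lemma}\label{lem:g}
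Let $2\le i\le n$. For every $k$-point $e$ in a dense open subset of $U_0$, there exists $g_i\in A$ with
\begin{equation}\label{eq:g}
g_i\in L_i\setminus L_{i-1}\qquad\text{and}\qquad g_i/e_i\in L_{2n+1-i}\setminus L_{2n-i}.
\end{equation}
\end{lemma}

\begin{proof}
Put $H=L_{i-1}+e_iL_{2n-i}$. We have
\[
L_{i-1}=\operatorname{span}(1,\theta,e_2,\dots,e_i),\qquad
L_{2n-i}=\operatorname{span}(1,\theta,e_2,\dots,e_n,e_n^{-1},\dots,e_i^{-1}).
\]
Both $e_i\cdot1$ and $e_i\cdot e_i^{-1}$ lie in $L_{i-1}$. Therefore $H$ is spanned by the values of the monomials
\[
1,\quad T,\quad E_2,\dots,E_i,\quad TE_i,\quad E_iE_j\ \ (2\le j\le n),\quad E_iE_j^{-1}\ \ (i<j\le n).
\]
These form a saturated set $\mathcal M$ with $(i+1)+1+(n-1)+(n-i)=s-1$ elements.

The element $v_i$ is the value of $E_{i+1}$ if $i<n$, and of $E_n^{-1}$ if $i=n$. The element $e_iv_{2n+1-i}$ is the value of $E_iE_{i-1}^{-1}$ if $i\ge3$, and of $T^2E_2$ if $i=2$. In each case the monomial is not in $\mathcal M$, and adding it to $\mathcal M$ gives a saturated set of $s$ elements. By Lemma \ref{lem:monomials}, for $e$ in a dense open set, $H$ is a hyperplane of $A$ which contains neither $v_i$ nor $e_iv_{2n+1-i}$.

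There is then $\mu\in k^\times$ such that $v_i-\mu e_iv_{2n+1-i}\in H$. Write this element as $-h+e_ih'$, with $h\in L_{i-1}$ and $h'\in L_{2n-i}$. Then
\[
g_i=v_i+h=e_i\,(\mu v_{2n+1-i}+h')
\]
satisfies \eqref{eq:g}.
\end{proof}

\subsection{Choice of representatives}

\begin{proposition}\label{prop:choice}
Let $a_2,\dots,a_n\in A^\times$. There exist $y_2,\dots,y_n\in A^\times$ such that the tuple $e$ given by $e_i=a_iy_i^2$ lies in $U_0$, satisfies \eqref{eq:rho}, and admits elements $g_2,\dots,g_n$ satisfying \eqref{eq:g}.
\end{proposition}

\begin{proof}
The morphism $U\to U$ given by $(y_i)\mapsto(a_iy_i^2)$ is surjective on $\overline k$-points. The preimage of the intersection of the open sets in Lemmas \ref{lem:rho} and \ref{lem:g} is therefore a nonempty open subset of an affine space over $k$. As $k$ is infinite, it has a $k$-point.
\end{proof}

\section{Representing linear polynomials by a diagonal form}\label{sec:param}

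The following statement about quadratic forms is the core of the paper.

\begin{theorem}\label{thm:forms}
Let $k$ be an infinite field of characteristic different from $2$, and let $n\ge2$. Let $P\in k[T]$ be separable of degree at most $2n+2$, let $A=k[T]/(P)$, and let $\theta$ be the image of $T$ in $A$. Let $q=\langle1,a_2,\dots,a_n\rangle$ be a diagonal quadratic form with $a_i\in A^\times$. Then there exist $D\in k(u)^\times$, $f\in k(u)$ and $Z\in(A\otimes_kk(u))^n$ such that
\[
q(Z)=D\cdot(f-\theta).
\]
Moreover, $f$ has degree at most $2^{2n+1}$, and it has a pole of order $2^{2n-1}-2$ at $u=\infty$. In particular, $f$ is not constant.
\end{theorem}

We may multiply $P$ by further distinct linear factors, and extend each $a_i$ by $1$ on the new factors of $A$. A solution over the larger algebra projects to a solution over $A$. We therefore assume that $\deg P=2n+2$. We choose $y_i$, $e_i$ and $g_i$ as in Proposition \ref{prop:choice}, and we use Notation \ref{not:basis}.

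\subsection{A triangular system}
For $2\le i\le n$, put $i'=2n+1-i$, and define
\[
w_i=g_i,\qquad w_{i'}=g_i/e_i .
\]
This defines $w_j$ for all $2\le j\le2n-1$. By \eqref{eq:g}, we have $w_j\in L_j$ and $[w_j]_j\ne0$. We also put $\kappa=\sum_{i=2}^ng_i^2/e_i$.

For scalar unknowns $x_1,\dots,x_{2n}$, we set
\[
z_1=x_1+x_{2n}\theta+ue_2,\qquad\qquad z_i=x_i+\frac{x_{i'}+g_i}{e_i}\quad(2\le i\le n),
\]
and $Z=(z_1,y_2z_2,\dots,y_nz_n)$. Then $q(Z)=z_1^2+\sum_{i=2}^ne_iz_i^2$. Using $e_i=v_{i-1}$ and $e_i^{-1}=v_{i'-1}$, we compute
\begin{align*}
z_1^2&=x_1^2+2x_1x_{2n}\theta+2ux_1v_1+x_{2n}^2v_{2n-1}+2ux_{2n}v_{2n}+u^2e_2^2,\\
e_iz_i^2&=2x_ix_{i'}+x_i^2v_{i-1}+2x_iw_i+x_{i'}^2v_{i'-1}+2x_{i'}w_{i'}+g_i^2/e_i .
\end{align*}
Adding these gives
\begin{equation}\label{eq:expansion}
\begin{split}
q(Z)={}&x_1^2+2\sum_{i=2}^nx_ix_{i'}+2x_1x_{2n}\theta\\
&+2u\,(x_1v_1+x_{2n}v_{2n})+\sum_{j=1}^{2n-1}x_{j+1}^2v_j+2\sum_{l=2}^{2n-1}x_lw_l+u^2e_2^2+\kappa .
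\end{split}
\end{equation}
The coordinates of $q(Z)$ along $v_1,\dots,v_{2n}$ vanish if and only if the following equations hold, where in \eqref{eq:middle} the index $j$ ranges over $2\le j\le2n-1$:
\begin{align}
-2u\,x_{2n}&=\rho_{2n}u^2+[\kappa]_{2n},\label{eq:top}\\
-2[w_j]_j\,x_j&=x_{j+1}^2+2\sum_{l=j+1}^{2n-1}[w_l]_j\,x_l+\rho_ju^2+[\kappa]_j,\label{eq:middle}\\
-2u\,x_1&=x_2^2+2\sum_{l=2}^{2n-1}[w_l]_1\,x_l+\rho_1u^2+[\kappa]_1.\label{eq:bottom}
\end{align}
These equations determine $x_{2n},x_{2n-1},\dots,x_1$, in this order, as elements of $k[u,u^{-1}]$. From now on, the $x_j$ denote this solution. We then have
\begin{equation}\label{eq:ND}
q(Z)=N-D\theta\qquad\text{with }N,D\in k[u,u^{-1}].
\end{equation}

\subsection{Degrees}
It remains to show that $D\ne0$ and to control the ratio $N/D$. The \textbf{degree} of a nonzero Laurent polynomial is the largest exponent of $u$ occurring in it. We write $R=2^{2n-1}$, so that $R\ge8$.

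\begin{lemma}\label{lem:degrees}
For $2\le j\le2n$, the Laurent polynomial $x_j$ has degree $2^{2n-j}$, and all its exponents are at least $-2^{2n-j}$. The Laurent polynomial $x_1$ has degree $R-1$, and all its exponents are at least $-R-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:top}, we have $x_{2n}=-\frac12\bigl(\rho_{2n}u+[\kappa]_{2n}u^{-1}\bigr)$, and $\rho_{2n}\ne0$ by \eqref{eq:rho}. This proves the case $j=2n$.

For $j=2n-1$, the sum in \eqref{eq:middle} is empty. The right-hand side has exponents in $[-2,2]$, and its coefficient of $u^2$ is $\frac14\rho_{2n}^2+\rho_{2n-1}$. This is nonzero by \eqref{eq:rho}.

Now let $1\le j\le2n-2$, and assume the statement for all larger indices. The term $x_{j+1}^2$ has degree $2^{2n-j}$ and exponents at least $-2^{2n-j}$. Every other term on the right-hand side of \eqref{eq:middle}, or of \eqref{eq:bottom} if $j=1$, has exponents of absolute value at most $2^{2n-j-1}$. Hence the right-hand side has degree $2^{2n-j}$ and exponents at least $-2^{2n-j}$. We conclude by dividing by the nonzero constant $-2[w_j]_j$ if $j\ge2$, and by $-2u$ if $j=1$.
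\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
By Lemma \ref{lem:degrees}, the exponents of $x_2,\dots,x_{2n}$ lie in $[-R/2,R/2]$. We compare the coordinates along $1$ and $\theta$ in \eqref{eq:expansion} and \eqref{eq:ND}.

The coordinate along $1$ shows that $N-x_1^2$ has exponents in $[-R,R]$. Since $2R-2>R$, it follows that $N$ has degree $2R-2$ and exponents at least $-2R-2$.

The coordinate along $\theta$ shows that $D+2x_1x_{2n}$ has exponents in $[-R/2,R/2]$. Hence $D$ is nonzero of degree $R$, with exponents at least $-R-2$.

Put $f=N/D$. Then $q(Z)=D(f-\theta)$, and $f$ has a pole of order $R-2$ at infinity. Both $u^{2R+2}N$ and $u^{2R+2}D$ are polynomials of degree at most $4R$. The degree of the rational function $f$ is therefore at most $4R=2^{2n+1}$.
\end{proof}

\section{Killing classes by base change}\label{sec:killing}

\subsection{Recovering a class from its residues}
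The following lemma is a standard consequence of the facts in \S\ref{sec:residues}.

\begin{lemma}\label{lem:formula}
Let $S$ be a finite set of separable closed points of $\A^1_k$. Let $A=\prod_{x\in S}k(x)$, and let $\theta\in A$ be the image of $t$. Let $\alpha\in H^{m+1}(k(t))$ be a class which vanishes at $\infty$ and has no pole outside $S$. Put $\gamma=(\partial_x\alpha)_{x\in S}\in H^m(A)$. Then
\[
\Cor(\gamma)=0\qquad\text{and}\qquad\alpha=\Cor\bigl((t-\theta)\cup\gamma\bigr).
\]
\end{lemma}

\begin{proof}
Put $\beta=\Cor((t-\theta)\cup\gamma)$. By (R3), the classes $\alpha$ and $\beta$ have the same residues at all points of $\A^1_k$. By (R2), we have $\alpha=c+\beta$ for some $c\in H^{m+1}(k)$.

We now pass to the completion $k((t^{-1}))$, over which $\alpha$ is zero. The element $1-\theta t^{-1}$ is a square in $A((t^{-1}))$, so $\beta$ becomes $(t)\cup\Cor(\gamma)$ by the projection formula. Thus $c+(t)\cup\Cor(\gamma)=0$ over the completion. By (R1), both $c$ and $\Cor(\gamma)$ are zero.
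\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:higher}]
After applying an automorphism of $\PP^1_k$, we may assume that $t_0=\infty$. Let $S$ be the set of poles of $\alpha$, and let $A$, $\theta$ and $\gamma$ be as in Lemma \ref{lem:formula}. If $S$ is empty, then $\alpha=0$ and we take $f=u$. Otherwise, put $n=2^m$. We have $A=k[T]/(P)$ for a separable polynomial $P$ of degree $d(\alpha)\le2n+2$.

Since all residues of $\alpha$ are symbols, we can write $\gamma=(b_1)\cup\dots\cup(b_m)$ with $b_i\in A^\times$. We apply Theorem \ref{thm:forms} to the form $q=\langle\!\langle b_1,\dots,b_m\rangle\!\rangle$, which has rank $n$. We obtain $D\in k(u)^\times$ and a nonconstant $f\in k(u)$ of degree at most $2^{2n+1}$, with $f(\infty)=\infty$, such that $D(f-\theta)$ is a value of $q$ over $A\otimes_kk(u)$.

As $f$ is not constant, $D(f-\theta)$ is nonzero in each factor of $A\otimes_kk(u)$. Applying Lemma \ref{lem:pfister} to each factor gives $(D(f-\theta))\cup\gamma=0$, that is,
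\[
(f-\theta)\cup\gamma=(D)\cup\gamma .
\]
By Lemma \ref{lem:formula} and (R3), we conclude that
\[
f^*\alpha=\Cor\bigl((f-\theta)\cup\gamma\bigr)=\Cor\bigl((D)\cup\gamma\bigr)=(D)\cup\Cor(\gamma)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $m=1$ in Theorem \ref{thm:higher}. The residues lie in the groups $H^1(k(x))$, so they are symbols.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $f$ be given by Theorem \ref{thm:main}.

(1) After the base change $t=f(u)$, the generic fiber of $X\to\PP^1_k$ becomes a projective space over $k(u)$. Hence $k(X)$ embeds into a purely transcendental extension of $k$.

(2) Let $u_0\in k$ be such that $f(u_0)$ is not a pole of $\alpha$. This excludes only finitely many $u_0$. The completion of $k(t)$ at $f(u_0)$ embeds into the completion of $k(u)$ at $u_0$, so $\alpha(f(u_0))=(f^*\alpha)(u_0)=0$. Since $k$ is infinite and $f$ takes each value at most $32$ times, we obtain infinitely many points.

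(3) The multiplicative height satisfies $H(f(u_0))\ll H(u_0)^{32}$, and there are $\gg Y^2$ rational numbers of height at most $Y$. The bound follows from the argument in (2), taking $Y$ to be a small constant multiple of $B^{1/32}$.
\end{proof}

\begin{remark}
The function $f$ depends only on $t_0$, the algebra $A$ and the form $q$. The proof of Theorem \ref{thm:higher} shows that it also kills every class which vanishes at $t_0$ and whose residue at each closed point $x$ is either $0$ or $\partial_x\alpha$. In particular, suppose that several classes in $\Br_2(k(t))$ vanish at $t_0$, and have disjoint sets of separable poles, with at most six poles in total. Applying the construction to their sum gives a single $f$ which kills all of them.
\end{remark}

We end with an example showing that Theorem \ref{thm:main} applies to classes which do not come from conic bundles.

\begin{example}\label{ex:index}
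Let $k=\C(a_1,\dots,a_5)$, with the $a_j$ independent variables, and let
\[
\alpha=\sum_{j=1}^5(a_j)\cup\Bigl(\frac{t-j}{t}\Bigr)\in\Br_2(k(t)).
\]
The poles of $\alpha$ are $0,1,\dots,5$, and $\alpha$ vanishes at $\infty$. Recall the classical index formula
\[
\ind\bigl(\beta+(a)\cup(b)\bigr)=[F(\sqrt b):F]\cdot\ind\bigl(\beta_{F(\sqrt b)}\bigr)
\]
over a rational function field $F(a)$, where $\beta\in\Br_2(F)$ and $b\in F^\times$. The five functions $(t-j)/t$ are independent modulo squares in $\C(t)$. Applying the formula five times shows that $\alpha$ has index $32$. The degree of a splitting field is divisible by the index, so any $f$ which kills $\alpha$ has degree at least $32$. The bound on the degree in Theorem \ref{thm:main} is therefore optimal.
\end{example}

\end{document}
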